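# Staggered Flux as the Global Minimum of the SU(2) Theory of Underdoped Cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SU(2) slave-boson theory of the $t$-$J$ model identifies the spin gap with a staggered flux phase, on the basis of a comparison among symmetric ansätze. We minimize its mean field free energy over all link fields at uniform hole density. We prove that, above an explicit doping, the staggered flux state is the unique global minimum up to gauge transformations, until it passes continuously into the uniform RVB state. No dimerized, incommensurate or non-Abelian configuration does better. The result is exact at zero temperature. At positive temperature it becomes exact as $x\to0$ at fixed $xt/J$, with an error $O(x\ln\frac1x)$, and it covers the entire line on which the spin gap opens.

---

Underdoped cuprates lose their low energy spin excitations well above the superconducting transition. Wen and Lee [1] described this regime by a slave-boson theory which keeps the $SU(2)$ gauge symmetry of the half-filled system at hole concentration $x>0$. In their mean field (MF) phase diagram the spin gap is a staggered flux (sF) phase, lying between a $\pi$-flux phase and a uniform resonating valence bond (uRVB) phase. Their Fermi pockets, and much later work [2], are built on the sF state. The diagram was obtained numerically, among states with translation and lattice symmetry. Is the sF state still the minimum when this restriction is lifted?

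There is reason for doubt. At $x=0$ the flux states lose to dimerized ones [3], and Rokhsar proved that dimers are a global minimum [4]. If the link amplitudes are frozen, Lieb's theorem selects flux $\pi$ [5]. That theorem and its recent extensions [6] treat fermions alone. At $x>0$ the bosons favor zero flux, and the resulting competition has been studied numerically on finite unit cells [7]. This includes the 2026 study by Han and Sachdev of a related $SU(2)$ model, in which the best flux pattern often changes when the cell is enlarged [8]. We know of no earlier proof that the sF state is a global minimum of a doped RVB theory.

In this paper we give such a proof. It uses convexity in the square of the hopping matrix, as in Refs. [4,9], and compares with a translation invariant solution, as is done in BCS theory [10]. The new step is to make the comparison gauge covariant by means of the boson density matrix. The free energy then becomes a sum of squares.

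We take an $L\times L$ torus with $N=L^2$ sites, $L\equiv2\pmod 4$ and $L\ge6$. The MF Hamiltonian of Ref. [1] contains a fermion doublet $\psi_i$ and a boson doublet $b_i$. They hop with matrices $\frac{3J}{8}U_{ij}$ and $tU_{ij}$, and each bond costs $\frac{3J}8(|\chi_{ij}|^2+|\Delta_{ij}|^2)$. Multiplying the fields on one sublattice by $i$ turns $-U_{ij}$ into a quaternion $u_{ij}=u_{ji}^\dagger$, that is, a real multiple of an $SU(2)$ matrix.

For matrices with two columns we write $(A,A')=\frac12\mathrm{Re\,tr}A^\dagger A'$ and $|A|^2=(A,A)$. Let $\epsilon$ be the operator with blocks $u_{ij}/4$. We measure energy in units of $3J/4$ and set
$$\theta=\frac{4T}{3J},\qquad \lambda=\frac{8xt}{3J}>0 .$$
In terms of the one-body density matrices $0\le\gamma\le1$ of the fermions and $\rho\ge0$ of the bosons, the MF free energy is
$$F=\frac12\sum_{(ij)}|u_{ij}|^2-2\,\mathrm{tr}\,\epsilon\gamma-\frac{2\lambda}{x}\mathrm{tr}\,\epsilon\rho-\theta\,[\mathcal S_f(\gamma)+\mathcal S_b(\rho)],\tag{1}$$
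where $\mathcal S_{f,b}$ are the ideal gas entropies. A Bose condensate is simply a part of $\rho$. The constraints are
$$\mathrm{tr}\,\tau^l(\gamma_{ii}+\rho_{ii})=0,\qquad \mathrm{tr}\,\rho_{ii}=x ,\tag{2}$$
and their Lagrange multipliers are the $a_0^l$ and $\mu$ of Ref. [1]. The density must be controlled locally, because free bosons would otherwise collapse onto one bond and give $F\sim-N^2$. Nothing is assumed about the links.

The isospin constraint can be disposed of at once. Every quaternion commutes with the antiunitary operator $\Theta=i\tau^2\times$(complex conjugation), which reverses isospin. Replacing $\rho$ by $\frac12(\rho+\Theta\rho\Theta^{-1})$ preserves the energy and does not lower the entropy. The unconstrained optimal $\gamma$ is a function of $\epsilon$, so it commutes with $\Theta$ as well. With these choices both isospin densities vanish, and for every link field we may take $a_0^l=0$ and $\rho_{ii}=\frac x2\mathbb 1$.

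Since $\rho\ge0$, we can then write
$$\rho_{ij}=\tfrac x2\,z_i^\dagger z_j,\qquad z_i^\dagger z_i=\mathbb 1,$$
with $2N\times2$ matrices $z_i$. At each site $j$ define four matrices $S_j,D_j,X_j,Y_j$ by
$$z_{j\pm\hat x}\,u_{j\pm\hat x,j}=S_j+D_j\pm X_j,\qquad z_{j\pm\hat y}\,u_{j\pm\hat y,j}=S_j-D_j\pm Y_j .\tag{3}$$
These are the $s$-, $d$- and $p$-wave parts of the four links meeting at $j$. After minimizing over $\gamma$ we have $F=\Phi-\theta\mathcal S_b(\rho)$, where
$$\Phi[u,z]=\sum_j\Big[|S_j|^2+|D_j|^2+\tfrac12|X_j|^2+\tfrac12|Y_j|^2-2\lambda(S_j,z_j)\Big]-\mathrm{tr}\,g(\epsilon^2).\tag{4}$$
Here $g(y)=\theta\ln[2\cosh(\sqrt y/\theta)]$, which becomes $\sqrt y$ at $\theta=0$. It is strictly concave.

The sF configuration is
$$u^*_{j,j\pm\hat x}=\chi+i(-1)^{j_x+j_y}\Delta\tau^3,\qquad u^*_{j,j\pm\hat y}=\chi-i(-1)^{j_x+j_y}\Delta\tau^3 .\tag{5}$$
Its flux per plaquette is $\pm4\arctan(\Delta/\chi)$, and $\Delta=0$ is the uRVB state. For this configuration $\epsilon^2$ is translation invariant and proportional to the unit matrix in isospin, with symbol
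$$e^2(k)=\chi^2s+\Delta^2d,\qquad s=\tfrac14(\cos k_x+\cos k_y)^2,\quad d=\tfrac14(\cos k_x-\cos k_y)^2 .$$
Taking all $z_j$ equal gives $\Phi=N\phi$, with
$$\phi(\chi,\Delta)=\chi^2+\Delta^2-2\langle g(e^2)\rangle-2\lambda\chi ,\tag{6}$$
where $\langle\cdot\rangle$ is the average over the Brillouin zone.

The function $\phi$ is coercive and strictly convex in $(\chi^2,\Delta^2)$. It therefore has a unique minimum $\phi_0$ with $\chi,\Delta\ge0$, and from now on $\chi,\Delta$ denote the minimizer. Put
$$B=2g'(e^2)=\frac{\tanh(e/\theta)}{e},\qquad A_s=\langle Bs\rangle,\quad A_d=\langle Bd\rangle,\quad A_p=\tfrac12\langle B\sin^2k_x\rangle .$$
The conditions for the minimum are
$$\chi>0,\qquad 1-A_s=\lambda/\chi,\qquad A_d\le1,\qquad (1-A_d)\Delta=0 .\tag{7}$$
At $\theta=0$ we have $\Delta>0$, since otherwise $A_d=\infty$. Our choice of $L$ keeps the nodes off the momentum grid, so $B$ is finite.

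We also have $\Delta<\chi$. Indeed, the shift $k_y\to k_y+\pi$ exchanges $s$ and $d$, and $g'$ is decreasing. Hence $\Delta\ge\chi$ would give $A_d\le A_s$, contrary to Eq. (7).

Our results are the following. In the first three we assume $A_p<1$.

**(A)** $\Phi[u,z]\ge N\phi_0$ for all $u$ and $z$. Equality requires $u$ to be a gauge transform of $u^*$.

**(B)** At $T=0$, for any $x$ and $t/J$, the minimum of $F$ is $N\phi_0$. The minimizing link field is $u^*$, uniquely up to gauge.

**(C)** At $T>0$,
$$\phi_0-\theta\sigma(x)\le \frac{F_{\min}}N\le\phi_0,\qquad \sigma(x)=(2+x)\ln\Big(1+\frac x2\Big)-x\ln\frac x2 .\tag{8}$$
Fix a square patch of the lattice and a tolerance. In every minimizer, the links in the patch agree with a gauge transform of $u^*$ within that tolerance, except at a fraction at most $C\sigma(x)$ of the positions of the patch. The constant $C$ depends on $\lambda$, $\theta$, the patch and the tolerance, but not on $x$. It is uniform in large $L$ if $A_p<1$ on the infinite lattice.

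**(D)** On the infinite lattice, and hence for all large $L$, the condition $A_p<1$ holds if either
$$\frac\Delta\chi\le\frac16\qquad\text{or}\qquad\frac{\Delta^2}{\chi^2}<\frac{\zeta_0^2}{1+2\zeta_0},\quad\text{where }\ \zeta_0=\frac{\pi\theta}{\sqrt{\pi^2\theta^2+4\chi^2}} .\tag{9}$$

To prove (A), define the isometry $V$ by $(V\psi)_i=z_i\psi_i$. Let $e^2$ also denote the convolution operator with symbol $e^2(k)$, acting on the site index of the space into which $V$ maps. Let $|m\rangle$ be an orthonormal eigenbasis of $\epsilon^2$, with eigenvalues $y_m$, and let $\nu_m$ be the spectral measure of $e^2$ in the unit vector $V|m\rangle$. By concavity,
$$\Lambda\equiv\sum_m\int d\nu_m(y)\,\big[g(y)+g'(y)(y_m-y)-g(y_m)\big]\ge0 .\tag{10}$$

The terms of $\Lambda$ can be evaluated exactly. Because $z_i^\dagger z_i=\mathbb 1$, any function $G$ obeys
$$\sum_m\int G\,d\nu_m=\mathrm{tr}\,V^\dagger G(e^2)V=2N\langle G(e^2)\rangle .$$
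The term containing $y_m g'(y)$ is $\frac12\mathrm{tr}\,(V\epsilon)^\dagger B\,(V\epsilon)$. The $j$th block column of $V\epsilon$ is supported on the four neighbors of $j$. By Eq. (3) its Fourier transform is, up to a phase,
$$\tfrac12\big[S_j(\cos k_x+\cos k_y)+D_j(\cos k_x-\cos k_y)-iX_j\sin k_x-iY_j\sin k_y\big].$$
All cross terms vanish on averaging with $B$, which has the symmetry of the square. Therefore
$$\mathrm{tr}\,g(\epsilon^2)=2N\langle g(e^2)\rangle-N(A_s\chi^2+A_d\Delta^2)+\sum_j\Big[A_s|S_j|^2+A_d|D_j|^2+\tfrac12A_p\big(|X_j|^2+|Y_j|^2\big)\Big]-\Lambda .$$
Inserting this in Eq. (4) and using Eq. (7), we obtain the identity
$$\Phi-N\phi_0=\Lambda+\sum_j\Big[\frac\lambda\chi|S_j-\chi z_j|^2+(1-A_d)|D_j|^2+\frac{1-A_p}2\big(|X_j|^2+|Y_j|^2\big)\Big].\tag{11}$$
It holds for arbitrary $u$ and $z$. If $A_p<1$, every term on the right is nonnegative, which gives the inequality in (A).

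Suppose now that equality holds. Then $S_j=\chi z_j$ and $X_j=Y_j=0$. Strict concavity forces each $\nu_m$ to be concentrated at $y_m$. Thus $e^2V=V\epsilon^2$, which says that all the blocks
$$M_{il}=(e^2)_{il}\,z_l-z_i\,(\epsilon^2)_{il}\tag{12}$$
vanish.

For diagonal neighbors $(e^2)_{il}=(\chi^2-\Delta^2)/8\ne0$, so $z_l$ equals $z_i$ times a quaternion. This quaternion has unit norm, since $z_i$ and $z_l$ are isometries. Diagonal steps connect each sublattice, and $S_j=\chi z_j$ relates the two sublattices in the same way. A gauge transformation therefore makes all the $z_j$ equal.

In this gauge Eq. (3) reads
$$u_{j\pm\hat x,j}=\chi+w_j,\qquad u_{j\pm\hat y,j}=\chi-w_j,$$
with quaternions $w_j$. Hermiticity gives $w_i=w_j^\dagger$ on neighboring sites. The elements of $\epsilon^2=e^2$ at separations $2\hat x$ and $2\hat y$ give $|\chi\pm w_j|^2=\chi^2+\Delta^2$. So $w_j$ is traceless, has norm $\Delta$, and alternates in sign. A global rotation brings the links to the form (5), and (A) is proved.

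Statement (B) follows because $F=\Phi$ at $T=0$, and $u^*$ with $\rho_{ij}=\frac x2\mathbb 1$ satisfies the constraints.

For (C), the same trial state gives the upper bound in Eq. (8). Concavity bounds $\mathcal S_b(\rho)$ by the entropy of the diagonal of $\rho$, which is $N\sigma(x)$. This gives the lower bound. It also shows that, at any minimizer, the right side of Eq. (11) is at most $N\theta\sigma(x)$.

To turn this into a statement about the links, note that a minimizer satisfies
$$u_{ij}=2\gamma_{ij}+\lambda z_i^\dagger z_j .\tag{13}$$
Since $\|\gamma-\frac12\|\le\frac12$, we have $|u_{ij}|\le1+\lambda$ and $\|\epsilon\|\le1+\lambda$. Equation (7) likewise gives $e\le\chi\le1+\lambda$. Let $\eta>0$ be the minimum of $|g''|$ on $[0,(1+\lambda)^2]$. Then
$$\Lambda\ge\frac\eta2\sum_m\int d\nu_m(y)\,(y-y_m)^2=\eta\sum_{il}|M_{il}|^2 .$$

Now add up $|M_{il}|^2$, $|S_j-\chi z_j|^2$, $|X_j|^2$ and $|Y_j|^2$ over a slightly enlarged patch. Averaged over the position of the patch, this sum is $O(\sigma(x))$. It is a continuous function of finitely many links and overlaps $z_i^\dagger z_l$, which range over a compact set. The uniqueness argument above is local, so the sum vanishes only if the patch carries a gauge transform of $u^*$. It therefore has a positive minimum outside the given tolerance, and Markov's inequality gives (C). The constants are uniform in large $L$ because $\chi$, $\Delta$ and $A_p$ converge.

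Next we prove (D). Since $A_d\le1$, it is enough to show $A_p<A_d$. Set $r=\Delta/\chi$, $p=\cos^2\alpha$ and $q=\cos^2\beta$, with $\alpha,\beta=(k_x\pm k_y)/2$. On the infinite lattice $\alpha$ and $\beta$ may be taken independent and uniform on $[0,\pi/2]$. We have
$$s=pq,\qquad d=(1-p)(1-q),\qquad \tfrac12(\sin^2k_x+\sin^2k_y)=p(1-q)+q(1-p).$$
The symmetry $p\leftrightarrow q$ then gives
$$A_d-A_p=\big\langle(1-q)(1-2p)B\big\rangle .\tag{14}$$

For the second condition in Eq. (9), expand $B=2\theta\sum_{n\ge0}(\omega_n^2+e^2)^{-1}$ with $\omega_n=(n+\frac12)\pi\theta$. In the $n$th term put $a=\omega_n^2/\chi^2$, $P=a+q$ and $Q=a+r^2(1-q)$. After the average over $\alpha$, this term is a positive multiple of
$$\Big\langle\frac{(1-q)(P-Q)}{P^2}\cdot\frac{\sqrt{P/Q}}{(1+\sqrt{Q/P})^2}\Big\rangle .$$
The second factor increases with $q$, while the first changes sign once, from negative to positive. The average is therefore at least a positive constant times
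$$\Big\langle\frac{(1-q)(P-Q)}{P^2}\Big\rangle=\frac{(1-\zeta)^2}{2\zeta^3}\big[\zeta^2-r^2(1+2\zeta)\big],\qquad\zeta^2=\frac a{1+a}.$$
Here we used $\langle1/P\rangle=[a(1+a)]^{-1/2}$ and its derivative in $a$. The ratio $\zeta^2/(1+2\zeta)$ increases with $n$, so every term is positive once the $n=0$ term is. This proves the second condition, and in particular covers $\Delta=0$.

For the first condition let $0<r\le1/6$. The function $h(y)=-y^2\frac{d}{dy}[\tanh(\chi y/\theta)/y]$ is positive and nondecreasing, and equals $1$ at $\theta=0$. For $0<v<1$ define $I(R,v)$ as the average over $\alpha$ of $-R\chi B\cos2\alpha$, evaluated at $e=\chi R\sqrt{\cos^2\alpha+v^2\sin^2\alpha}$. An integration by parts gives
$$I(R,v)=\frac2\pi\int_v^1dy\,h(Ry)\,\frac{\sqrt{(1-y^2)(y^2-v^2)}}{y^2(1-v^2)} .\tag{15}$$
Thus $I$ is positive and nondecreasing in $R$. Let $I_0(v)$ be its value for $h=1$. For $v'>v$, the ratio of the kernel at $v'$ to the kernel at $v$ is nondecreasing in $y$. Hence $I(R,v)/I_0(v)$ is nondecreasing in $v$.

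In Eq. (14) substitute $v=r\tan\beta$ where this is below $1$, and $v=(r\tan\beta)^{-1}$ elsewhere. The result is
$$\frac{\pi\chi}2(A_d-A_p)=\int_0^1dv\,\big[W_+I(R_+,v)-W_-I(R_-,v)\big],\tag{16}$$
$$W_+=\frac{v^2}{(r^2+v^2)^{3/2}},\quad R_+=\frac r{\sqrt{r^2+v^2}},\quad W_-=\frac1{(1+r^2v^2)^{3/2}},\quad R_-=\frac r{\sqrt{1+r^2v^2}} .$$
We always have $R_+\ge R_-$. With $y=v^{2/3}$, the inequality $W_+\ge W_-$ is equivalent to $y^2\ge r^2(1+y+y^2+y^3+y^4)$, which holds for $v\ge2/3$. That range of $v$ contributes a nonnegative amount.

For $v\le2/3$ we have $R_+\ge r\ge R_-$, $W_-\le1$ and $W_+\ge W_0\equiv v^2(\frac1{36}+v^2)^{-3/2}$. The integrand is then at least $(W_0-1)I(r,v)$. On this interval $W_0-1$ changes sign once, from negative to positive. Since $I/I_0$ is nondecreasing, it suffices to show
$$\int_0^{2/3}W_0I_0\,dv>\int_0^1I_0\,dv=2-\frac\pi2=0.4292\ldots\tag{17}$$
The value on the right is found by integrating over $v$ first and using $\int_0^\infty y\,dy/\sinh y=\pi^2/4$.

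To bound the left side, put $c=(1-v)/(1+v)$, so that $\sqrt{\cos^2\alpha+v^2\sin^2\alpha}=\frac{1+v}2|1+ce^{2i\alpha}|$. The binomial expansion gives $(1+v)I_0=c+\frac38c^3+\cdots$ with nonnegative coefficients. Hence
$$I_0(v)\ge I_1(v)\equiv\frac{1-v}{(1+v)^2}+\frac38\,\frac{(1-v)^3}{(1+v)^4},$$
and $I_1$ is convex. The first two moments of $W_0$ on $[0,2/3]$ are
$$m_0=\operatorname{arsinh}4-\frac4{\sqrt{17}}=1.1245\ldots,\qquad m_1=\frac16\Big(\sqrt{17}+\frac1{\sqrt{17}}-2\Big)=0.3942\ldots$$
By Jensen's inequality the left side of Eq. (17) is at least $m_0I_1(m_1/m_0)>0.434$.

The strict inequality $A_p<1$ carries over to large tori. The minimizer of Eq. (6) converges, and so does the Riemann sum for $A_p$, whose only singularity is the integrable $1/e$ at the nodes. This completes the proof of (D).

We can now go through the phases of Ref. [1]. Statements at $T>0$ about the minimum refer to the limit $x\to0$ at fixed $xt/J$, in which the error in (C) vanishes.

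(1) *The uRVB phase* is the global minimum whenever $\Delta=0$ solves Eq. (7). At fixed $\theta$, the $\Delta=0$ solution has $\chi$ increasing with $\lambda$ and $A_d$ decreasing with $\chi$. So this phase occupies all $\lambda>0$ for $T\ge3J/16$, and $\lambda\ge\lambda^*(\theta)$ at lower temperature. The boundary is given in terms of a parameter $\kappa>0$ by
$$\theta=\Big\langle d\,\frac{\tanh\kappa\sqrt s}{\kappa\sqrt s}\Big\rangle,\qquad \lambda^*=\kappa\theta-\big\langle\sqrt s\,\tanh\kappa\sqrt s\big\rangle .\tag{18}$$

(2) *The sF phase* grows continuously out of this line, because the minimizer of Eq. (6) is unique. By (D) it is the global minimum in a region adjoining the whole line. No modulated state preempts the opening of the spin gap.

The region is wide near $T=3J/16$. With $\delta=1/4\theta-1$, Eq. (7) becomes, to leading order,
$$\chi^2+9\Delta^2=3\delta,\qquad \lambda=\tfrac83\chi(\chi^2-\Delta^2),$$
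and Eq. (9) becomes $r^2<1/3$. This is the range $\lambda^*/12<\lambda<\lambda^*$, or eleven twelfths of the doping range below the line.

At $T=0$, the substitution used in Eq. (16) gives
$$\lambda=\frac2\pi\int_0^1dv\,I_0(v)\big[(r^2+v^2)^{-1/2}-(1+r^2v^2)^{-1/2}\big],$$
which decreases with $r$. So (B) applies at every doping above the one at which $r=1/6$. For orientation only, a hand quadrature puts that point at $xt/J\approx1/3$.

(3) *At very small doping* the symmetric states do lose, so some condition is necessary. The argument is Rokhsar's [4]. At $\lambda=0$ a dimer covering has $\epsilon^2=y\mathbb 1$ and $\Phi/N=4y-2g(y)$. For $\theta<1/4$ and $y=\langle e^2\rangle$, this lies strictly below $\phi_0$ by Jensen's inequality. By continuity the same is true at small $\lambda$.

(4) *The $\pi$-flux and localized spin phases* do not occur as solutions of Eq. (7), since $0\le\Delta<\chi$. This agrees with the observation in Ref. [1] that the $\pi$-flux region shrinks as $t/J$ grows.

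(5) *The superconducting and Fermi liquid solutions* of Ref. [1] have a nonzero boson isospin. At $T>0$, and at any $x$, they do not minimize Eq. (1). The boson entropy is strictly concave, so averaging $\rho$ with $\Theta\rho\Theta^{-1}$ lowers $F$. The reason is that these solutions condense $b_1$ above the bottom of the $b_2$ band. To obtain these phases one must add physics that Eq. (1) omits, such as the boson coherence and interactions of the $\sigma$-model of Ref. [2].

At $T=0$ the assumption of uniform density can be traded for a finite repulsion. Fix only the total number of holes, and add an energy $K\sum_j(x_j-x)^2$, where $x_j=\mathrm{tr}\rho_{jj}$ and $K>2(4+\chi)t/x$. Write $x_j=x\xi_j^2$, $\rho_{ij}=\frac x2\xi_i\xi_jz_i^\dagger z_j$ and $\ell_{ij}=(u_{ij},z_i^\dagger z_j)$. At a minimum, Eq. (13) holds with $\lambda\to\lambda\xi_i\xi_j$, so $\ell_{ij}\ge-1$. The boson energy differs from its value in Eq. (4) by
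$$-2\lambda\sum_j(\xi_j^2-1)(S_j-\chi z_j,z_j)+\frac\lambda2\sum_{(ij)}(\xi_i-\xi_j)^2\ell_{ij}\ \ge\ -\frac\lambda\chi\sum_j|S_j-\chi z_j|^2-\lambda(\chi+4)\sum_j(\xi_j^2-1)^2 .$$
The first sum on the right is absorbed by Eq. (11), and the second is strictly outweighed by the repulsion. Hence $\xi_j=1$ at every minimum, and (B) applies.

The sF state of Ref. [1] is thus the minimum among all link fields in the range given by (D). Three limitations remain.

1) The theorem concerns the MF functional with nearest-neighbor singlet links. It does not address magnetic order or gauge fluctuations, and so it does not establish the Fermi pockets, which require an attraction beyond MF theory.

2) At $T>0$ and fixed $x$, we have proved closeness to the sF state, in the sense of (C), and not equality.

3) The condition $A_p<1$ is sufficient, and we do not claim it is necessary. The minimum between the dimerized regime and the range covered here is still unknown.

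---

[1] X.-G. Wen and P. A. Lee, Phys. Rev. Lett. **76**, 503 (1996).

[2] P. A. Lee, N. Nagaosa, T.-K. Ng and X.-G. Wen, Phys. Rev. B **57**, 6003 (1998); P. A. Lee, N. Nagaosa and X.-G. Wen, Rev. Mod. Phys. **78**, 17 (2006).

[3] I. Affleck and J. B. Marston, Phys. Rev. B **37**, 3774 (1988); T. Dombre and G. Kotliar, Phys. Rev. B **39**, 855 (1989).

[4] D. S. Rokhsar, Phys. Rev. B **42**, 2526 (1990).

[5] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[6] *Lieb's optimal flux problem at quarter filling on the square lattice*, arXiv:2612.30156.

[7] M. Vojta and S. Sachdev, Phys. Rev. Lett. **83**, 3916 (1999); C. Weber *et al.*, arXiv:cond-mat/0601301.

[8] Z. Han and S. Sachdev, arXiv:2612.37778.

[9] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[10] R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012); A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303.
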